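\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Orb}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
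\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The log canonical threshold of the commuting scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the log canonical threshold of the scheme of pairs of commuting
$n\times n$ matrices, or equivalently the dimensions of its jet schemes.
We first prove an inequality between the threshold and the nilpotent orbit
at the center of a valuation computing it. From this inequality and an
explicit family of jets we deduce that, for $n\ge 7$, the threshold lies
between $\frac{19}{22}n^2-1$ and $\frac{11}{12}n^2$. We also show that it
equals the codimension $n^2-n$ for $n\le 7$ and is smaller for $n\ge 12$,
and we bound the number of similarity classes of matrices over $\Z/p^m$.
The exact leading constant is not determined.
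\end{abstract}

\maketitle

\section*{Introduction}

Let $C_n\subset \gl_n\times\gl_n$ be the {\it commuting scheme}, defined over
$\C$ by the entries of the commutator $[A,B]$. It is irreducible of dimension
$n^2+n$ \cite{MT,Ger}. Its jet scheme $(C_n)_{m-1}$ parametrizes the pairs of
commuting matrices over $\C[t]/(t^m)$. By a theorem of Musta\c{t}\u{a}
\cite{Mus02}, the growth of these schemes is governed by the log canonical
threshold $\lct(C_n)$ of the pair $(\gl_n\times\gl_n,C_n)$. Namely, if we put
\begin{equation}\label{eq:gamma}
\gamma_n:=\sup_{m\ge 1}\frac{\dim (C_n)_{m-1}}{m}-n^2,
\end{equation}
then for $n\ge2$ the supremum is attained and $\lct(C_n)=n^2-\gamma_n$.
Note that $\gamma_1=1$, and that $\gamma_n\ge n$ for every $n$.

The problem considered in this paper is to find the size of $\gamma_n$. The
integer $\dim(C_n)_{m-1}-mn^2$ is the number of parameters on which similarity
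classes of $n\times n$ matrices over $\C[t]/(t^m)$ depend. The classification
of such matrices is wild as soon as $m\ge 2$ (cf.\ \cite{Nag}), and it has
been carried out only in small cases \cite{AOPV,PSS}.

Sethuraman and \v{S}ivic \cite{SS} proved that the jet schemes of $C_3$ are
irreducible, as was known for $C_2$; thus $\gamma_n=n$ for $n\le 3$. They also
proved that the jet scheme of any given positive order is reducible when $n$
is large enough. In the opposite direction, jet schemes of commutator equations
have been estimated in connection with representation growth, word maps and
moment maps (see, e.g., \cite{AA,Bud,GH,HSS,Ver}). The best general bound that
we know comes from Budur's theorem \cite{Bud} that the equation
$[A_1,B_1]+[A_2,B_2]=0$ defines a complete intersection with rational
singularities. This scheme has threshold $n^2-1$ by \cite{Mus01,Mus02}, and it
contains $C_n\times C_n$. Hence $\lct(C_n)\ge\frac12(n^2-1)$.

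Our main result replaces the constant $\frac12$ by
$\frac{19}{22}=0.863\ldots$, and shows that no constant larger than
$\frac{11}{12}=0.916\ldots$ is possible.

\begin{thm}\label{thm:intro:main}
For every $n\ge 2$ we have
$$
\max\Big\{n,\ 1+\frac13\Big\lfloor\frac{n^2}{4}\Big\rfloor\Big\}
\ \le\ n^2-\lct(C_n)\ \le\
\max\Big\{n,\ 1+\frac{3n^2}{22}\Big\}.
$$
\end{thm}

This falls short of an asymptotic formula. We expect that
$\gamma_n=n^2/12+O(n)$, but we do not prove it (see Remark~\ref{rmk:sharp}).
The same arguments decide, for all but four values of $n$, whether every jet
scheme of $C_n$ has the expected dimension.

\begin{thm}\label{thm:intro:small}
If $n\le 7$, then $\dim(C_n)_{m-1}=m(n^2+n)$ for every $m\ge1$.
If $n\ge 11$, then $(C_n)_{m-1}$ is reducible for every $m\ge 3$. If $n\ge 12$
and $m\ge3$, then its dimension is larger than $m(n^2+n)$.
\end{thm}

There is also an arithmetic consequence, which holds at every prime.

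\begin{cor}\label{cor:intro:classes}
Let $n\ge2$, let $p$ be a prime, and let $a_m$ be the number of similarity
classes of $n\times n$ matrices over $\Z/p^m$. Then
$$
\frac13\Big\lfloor\frac{n^2}{4}\Big\rfloor\ \le\
\limsup_{m\to\infty}\frac{\log_p a_m}{m}\ \le\
\max\Big\{n,\ 1+\frac{3n^2}{22}\Big\}.
$$
\end{cor}

The upper bound for $\gamma_n$ is the main point, and its proof involves no
classification of matrices over $\C[t]/(t^m)$. As in \cite{HSS,Ver}, we use
that the equations are linear in $B$. This reduces the problem to a
minimization over cylinders in the arc space of $\fsl_n$. By induction on $n$,
we may suppose that a minimizing cylinder is centered along a nilpotent orbit.

We then use the correspondence between cylinders and divisorial valuations, and
the codimension formula for maximal divisorial sets \cite{ELM,Ish,dFEI}. They
allow us to multiply the valuation of the cylinder by a large integer without
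losing minimality. The new cylinder lies so deep in the Slodowy slice that it
can be expanded by the $\C^*$-action on the slice, evaluated at a negative
power of $t$. Comparing the result with the minimum gives an inequality
(Theorem~\ref{thm:inequality}) which involves only the nilpotent orbit and one
linear space contained in its closure.

The lower bound for $\gamma_n$ comes, like the reducibility theorem of
\cite{SS}, from a dimension count for an explicit family of jets. It is proved
in the last section.

\section{Cylinders and divisorial valuations}

In this section we collect the facts on arc spaces that will be needed. Let $X$
be a smooth complex variety. We denote by $X_m$ its scheme of $m$-jets and by
$X_\infty$ its space of arcs. For a closed subscheme $Y\subset X$, the {\it
contact locus} $\Cont^{\ge m}(Y)$ is the inverse image of $Y_{m-1}$ in
$X_\infty$.

\begin{defi}
A {\it cylinder} in $X_\infty$ is the inverse image of a constructible subset
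of some $X_m$, and its {\it codimension} is the codimension of this subset. Let
$V$ be an irreducible closed cylinder. Its generic point is an arc
$\alpha\colon\Spec K[[t]]\to X$, which we call the {\it generic arc} of $V$.
The closure of $\alpha(0)$ in $X$ is the {\it center} of $V$. The {\it
valuation} of $V$ is defined by $\val_V(g)=\ord_t\alpha^*(g)$.
\end{defi}

For a prime divisor $E$ over $X$, let $k_E$ be its coefficient in the relative
canonical divisor. The following theorem is due to Ein, Lazarsfeld and
Musta\c{t}\u{a}. Maximal divisorial sets were studied further by Ishii, and by
de Fernex, Ein and Ishii, whose formulation we use.

\begin{thm}[\cite{ELM,Ish,dFEI}]\label{thm:ELM}
\leavevmode
\begin{enumerate}
\item[(i)] If the center of an irreducible closed cylinder $V$ is not $X$, then
$\val_V=q\val_E$ for some prime divisor $E$ over $X$ and some integer $q\ge1$.
\item[(ii)] For every valuation $v=q\val_E$ there is an irreducible closed
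cylinder $W(v)$, of codimension $q(k_E+1)$, whose valuation is $v$ and which
contains every irreducible closed cylinder with valuation $v$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:multiple}
Let $V$ be an irreducible closed cylinder whose center is not $X$. For every
integer $r\ge1$ there is an irreducible closed cylinder $V^{(r)}$ such that
$$
\val_{V^{(r)}}=r\val_V\quad\text{and}\quad\codim V^{(r)}\le r\codim V.
$$
\end{cor}

\begin{proof}
Let $v=\val_V$ and $V^{(r)}=W(rv)$. Then $\codim W(rv)=r\codim W(v)$, and
$V\subset W(v)$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $\pi\colon X'\to X$ be a smooth morphism of smooth varieties.
\begin{enumerate}
\item[(i)] Let $V\subset X_\infty$ be an irreducible closed cylinder, and let
$V'$ be an irreducible component of $\pi_\infty^{-1}(V)$. Then
$\codim V'=\codim V$, and the generic point of $V'$ maps to that of $V$.
\item[(ii)] Let $V'\subset X'_\infty$ be an irreducible closed cylinder. Then
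its generic point maps to the generic point of an irreducible closed cylinder
$V\subset X_\infty$ with $\codim V\le\codim V'$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphisms $\pi_m\colon X'_m\to X_m$ are smooth, which gives (i). The
morphisms $X'_{m+1}\to X'_m\times_{X_m}X_{m+1}$ are surjective. Therefore, if
$V'$ is the inverse image of $\Sigma\subset X'_m$, then in (ii) we can take for
$V$ the inverse image of $\ov{\pi_m(\Sigma)}$.
\end{proof}

\section{Contact loci of the commuting scheme}

Here we express the threshold as a minimum over cylinders in one matrix
variable, and we study the cylinders at which the minimum is attained.

Let $\fh$ be a finite-dimensional complex Lie algebra, and let
$C(\fh)\subset\fh\times\fh$ be the scheme defined by $[A,B]=0$. Let
$K\supset\C$ be a field, and put $R=K[[t]]$ and $\fh_R=\fh\otimes R$. We write
$x_+=\max\{x,0\}$.

\begin{defi}
For $A\in\fh_R$ and $m\ge1$, we set
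$$
s_m(A)=\{B\in\fh_R\mid [A,B]\in t^m\fh_R\},\qquad
\varphi_m(A)=\len\big(\fh_R/s_m(A)\big),
$$
and we denote by $\bar s_m(A)$ the image of $s_m(A)$ in $\fh\otimes K$. If $V$
is an irreducible closed cylinder in the arc space of $\fh$, or of a smooth
subvariety of $\fh$, then $\varphi_m(V)$ is the value of $\varphi_m$ at the
generic arc of $V$.
\end{defi}

If $t^{e_1},t^{e_2},\dots$ are the elementary divisors of $\ad A$, where
$e_i=\infty$ is allowed, then $\varphi_m(A)=\sum(m-e_i)_+$. In particular,
$\varphi_m(A)$ depends only on the orders of the minors of $\ad A$.

\begin{lem}\label{lem:fibration}
\leavevmode
\begin{enumerate}
\item[(i)] For every irreducible closed cylinder $V\subset\fh_\infty$ we have
$$
\codim\Cont^{\ge m}(C(\fh))\le\codim V+\varphi_m(V).
$$
\item[(ii)] Let $Z$ be an irreducible component of $\Cont^{\ge m}(C(\fh))$, and
let $V$ be the closure of its first projection. Then
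$\codim Z=\codim V+\varphi_m(V)$. Moreover, $Z$ contains every pair $(A,B)$
with $A\in V$, $\varphi_m(A)=\varphi_m(V)$ and $B\in s_m(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
We work with jets of a sufficiently high order. The number $\varphi_m(A)$ is
the rank over $K$ of $\ad A$ on $\fh_R/t^m\fh_R$. Hence the condition
$\varphi_m(A)=\varphi_m(V)$ defines a dense open subset $V^\circ$ of $V$. The
pairs $(A,B)$ with $A\in V^\circ$ and $B\in s_m(A)$ form a vector bundle over
$V^\circ$. This bundle is an irreducible subset of the contact locus, of
codimension $\codim V+\varphi_m(V)$, which proves (i). In (ii), the bundle
contains a dense open subset of $Z$, so its closure is $Z$.
\end{proof}

From now on $n\ge2$, and we write
$$
\fg=\fsl_n,\qquad G=\SL_n,\qquad N=n^2-1,\qquad c=\lct(C_n).
$$
Thus $\gamma_n-1=N-c$. Since $C_n\cong C(\fg)\times\A^2$, formula
\eqref{eq:gamma} says that $c$ is the minimum of the numbers
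$\frac1m\codim\Cont^{\ge m}(C(\fg))$. By Lemma~\ref{lem:fibration}, we have
\begin{equation}\label{eq:minimum}
\codim V+\varphi_m(V)\ge cm
\end{equation}
for every $m\ge1$ and every irreducible closed cylinder $V\subset\fg_\infty$.

\begin{defi}
Let $Z$ be an irreducible component of $\Cont^{\ge m}(C(\fg))$ of codimension
$cm$, and let $V\subset\fg_\infty$ be the closure of its first projection. We
call $(V,m)$ an {\it extremal pair}.
\end{defi}

Extremal pairs exist, and they give equality in \eqref{eq:minimum}. Since the
groups $G_m$ are connected, $Z$ and $V$ are invariant under $G_\infty$. In
particular, the center of $V$ is an irreducible $G$-invariant closed subset of
$\fg$. If it consists of nilpotent matrices, then it is the closure of a single
orbit. The next lemma disposes of the other case.

\begin{lem}\label{lem:split}
Let $(V,m)$ be an extremal pair. If the center of $V$ is not contained in the
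nilpotent cone, then $\gamma_n\le\gamma_{n'}+\gamma_{n''}$ for some positive
integers $n',n''$ with $n'+n''=n$.
\end{lem}

\begin{proof}
Adding all scalar arcs to $V$, we regard it as a cylinder in $(\gl_n)_\infty$.
This changes neither $\codim V$ nor $\varphi_m(V)$. For $n'+n''=n$, let
$\fh=\gl_{n'}\times\gl_{n''}$, and let $Y\subset\fh$ be the open set where the
two blocks have no common eigenvalue. Conjugation defines a smooth morphism
$\GL_n\times Y\to\gl_n$. The generic point of the center of $V$ has at least
two distinct eigenvalues, so we can choose $n'$ and $n''$ so that it lies in
the image.

We apply Lemma~\ref{lem:smooth}(i) to this morphism, and then
Lemma~\ref{lem:smooth}(ii) to the projection to $\fh$. We get an irreducible
closed cylinder $V'\subset\fh_\infty$, with $\codim V'\le\codim V$, whose
generic arc lies in $Y_\infty$ and is conjugate to that of $V$ after a field
extension. The adjoint action of an arc of $Y$ is invertible on the two
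off-diagonal blocks. Hence $\varphi_m(V)=\varphi_m(V')+2n'n''m$, where
$\varphi_m(V')$ is computed in $\fh$. Since $C(\fh)=C_{n'}\times C_{n''}$,
Lemma~\ref{lem:fibration}(i) and \eqref{eq:gamma} give
\begin{align*}
(n^2-\gamma_n)m&=\codim V+\varphi_m(V)\\
&\ge\big((n')^2-\gamma_{n'}\big)m+\big((n'')^2-\gamma_{n''}\big)m+2n'n''m.
\qedhere
\end{align*}
\end{proof}

Suppose now that the center of $V$ is the closure of a nilpotent orbit $\Orb$.
We fix an $\fsl_2$-triple $(e,h,f)$ with $e\in\Orb$ (all three are zero if
$\Orb=\{0\}$). Let $\fg=\bigoplus\fg_j$ be the decomposition into eigenspaces
of $\ad h$, and put $\fg_{\ge j}=\bigoplus_{i\ge j}\fg_i$. We denote by $\fg^e$
and $\fg^f$ the centralizers of $e$ and $f$, and we put
$\fg^e_j=\fg^e\cap\fg_j$.

The {\it Slodowy slice} is $S=e+\fg^f$. The conjugation morphism
$G\times S\to\fg$ is smooth \cite[\S7.4]{Slo}. The formula
$u\cdot x=u^2\Ad(u^{-h})x$ defines a $\C^*$-action that contracts $S$ to $e$.
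The set $S\cap\Orb$ is zero-dimensional and stable under this action, so it is
equal to $\{e\}$.

\begin{lem}\label{lem:slice}
With the above notation, there is an irreducible closed cylinder
$U\subset S_\infty$, with generic arc $\alpha$ defined over a field $K$, such
that
\begin{enumerate}
\item[(i)] $\alpha(0)=e$;
\item[(ii)] $\codim(U,S_\infty)+\varphi_m(\alpha)=cm$;
\item[(iii)] $\bar s_m(\alpha)\subset\fg^e\otimes K$ and
$e+\bar s_m(\alpha)\subset\ov\Orb(K)$.
\end{enumerate}
Moreover, for every irreducible closed cylinder $U'\subset S_\infty$ and every
$m'\ge1$ we have
\begin{equation}\label{eq:minimum-slice}
\codim(U',S_\infty)+\varphi_{m'}(U')\ge cm'.
\end{equation}
\end{lem}

\begin{proof}
By invariance, the inverse image of $V$ in $(G\times S)_\infty$ is
$G_\infty\times(V\cap S_\infty)$. It is not empty, because the generic arc of
$V$ is centered in $\Orb\subset G\cdot S$. Let $U$ be an irreducible component
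of $V\cap S_\infty$. By Lemma~\ref{lem:smooth}(i), we have
$\codim(U,S_\infty)=\codim V$, and $\alpha$ is conjugate to the generic arc of
$V$ after a field extension. Therefore $\alpha(0)\in S\cap\Orb$ and
$\varphi_m(\alpha)=\varphi_m(V)$. This proves (i) and (ii).

The first inclusion in (iii) holds because $m\ge 1$. For the second one, let
$B\in s_m(\alpha)$. By Lemma~\ref{lem:fibration}(ii), the pair $(\alpha,B)$
lies in the component $Z$ defining $V$. The connected group of transformations
$(A,B)\mapsto(A+uB,B)$, for $u\in\C$, preserves the contact locus, hence it
preserves $Z$. It follows that $\alpha+B\in V$, and so $e+B(0)\in\ov\Orb(K)$.

Finally, \eqref{eq:minimum-slice} follows from \eqref{eq:minimum} by applying
Lemma~\ref{lem:smooth}(ii) to $G_\infty\times U'$.
\end{proof}

Property (iii) restricts the position of $\bar s_m(\alpha)$ with respect to the
grading. We write $\langle x,y\rangle=\tr(xy)$.

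\begin{lem}\label{lem:linear}
Let $L\subset\fg^e\otimes K$ be a linear subspace such that
$e+L\subset\ov\Orb(K)$. Then $L\subset\fg_{\ge1}\otimes K$, and the projection
of $L$ to $\fg^e_1\otimes K$ has dimension at most $\frac12\dim\fg^e_1$.
\end{lem}

\begin{proof}
We extend scalars to $K$ without changing the notation. Let $x\in L$. Near
$\tau=0$, the line $e+\tau x$ lies in $\Orb$. Since the orbit map $G\to\Orb$ is
smooth, there are $\xi,\eta\in\fg$ such that
$e+\tau x\equiv\exp(\tau\ad\xi+\tau^2\ad\eta)\,e$ modulo $\tau^3$. Comparing
coefficients, we find
\begin{equation}\label{eq:second-order}
x=[\xi,e]\quad\text{and}\quad[\xi,x]\in[\fg,e].
\end{equation}
By the representation theory of $\fsl_2$, we have
$\fg^e\cap[\fg,e]=\bigoplus_{j\ge1}\fg^e_j$. This proves the first assertion.

Write $x=\sum_{j\ge1}x_j$ with $x_j\in\fg^e_j$. Since $[e,[f,x_j]]=jx_j$, the
element $\xi+\sum\frac1j[f,x_j]$ lies in $\fg^e\subset\fg_{\ge0}$. Hence the
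component of degree $0$ of $[\xi,x]$ is $-[[f,x_1],x_1]$. Every $y\in\fg^e_0$
is orthogonal to $[\fg,e]$, and to $\fg_j$ for $j\ne0$. Thus
\eqref{eq:second-order} gives
\begin{equation}\label{eq:moment}
\langle[f,x_1],[y,x_1]\rangle=0\qquad\text{for all }y\in\fg^e_0.
\end{equation}

Decompose $\C^n$ into isotypic components for the $\fsl_2$-triple. Let $y$ be
the traceless part of the matrix that acts as the scalar $\ell$ on the sum of
the irreducible summands of dimension $\ell$, for every $\ell$. Then $y$
commutes with $e$, $h$ and $f$. By the Clebsch--Gordan rule, $\fg^e_1$ is
spanned by maps between summands whose dimensions differ by one. So $\ad y$ is
invertible on $\fg^e_1$.

The form $\langle[f,w],w'\rangle=\langle f,[w,w']\rangle$ on $\fg^e_1$ is
alternating and $\ad y$-invariant. It is nondegenerate, because $\ad f$ maps
$\fg^e_1$ isomorphically onto $\fg^f\cap\fg_{-1}$, which is dual to $\fg^e_1$.
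Therefore $\langle[f,w],[y,w']\rangle$ is a nondegenerate symmetric form on
$\fg^e_1$. By \eqref{eq:moment}, the projection of $L$ is totally isotropic for
this form.
\end{proof}

\section{Rescaling an extremal cylinder}

We keep the notation of Lemma~\ref{lem:slice}, and we put
$$
\sigma_j=\dim_K\frac{\bar s_m(\alpha)\cap(\fg_{\ge j}\otimes K)}
{\bar s_m(\alpha)\cap(\fg_{\ge j+1}\otimes K)}.
$$
The goal of this section is to bound $\gamma_n$ in terms of $\dim\Orb$ and the
numbers $\sigma_j$.

For $A\in\fg_R$, consider the alternating form
$$
\Omega_A(B,B')=\langle A,[B,B']\rangle=\langle[A,B],B'\rangle.
$$
Since the trace form is perfect on $\fg_R$, the module $s_m(A)$ is the radical
of $\Omega_A$ modulo $t^m$, and $\Omega_A$ has the same elementary divisors as
$\ad A$. We will estimate $\varphi_m$ by means of isotropic lattices.

\begin{lem}\label{lem:isotropic}
Let $M\subset\fg_R$ be a submodule of finite colength such that
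$\Omega_A(M,M)\subset t^mR$. Then $\varphi_m(A)\le2\len(\fg_R/M)$.
\end{lem}

\begin{proof}
The form $\Omega_A$ embeds $M/(M\cap s_m(A))$ in $\Hom_R(\fg_R/M,R/t^mR)$, and
the latter module has length at most $\len(\fg_R/M)$. So $M\cap s_m(A)$ has
colength at most $2\len(\fg_R/M)$ in $\fg_R$.
\end{proof}

\begin{thm}\label{thm:inequality}
Let $(V,m)$ be an extremal pair whose center is the closure of a nilpotent
orbit $\Orb$. Then for all positive integers $a$ and $b$ we have
$$
2(a+b)(\gamma_n-1)\ \le\ b\dim\Orb+2\sum_j(a-bj)_+\,\sigma_j.
$$
\end{thm}

\begin{proof}
Put $\Sigma=\sum_j(a-bj)_+\sigma_j$ and $d=\dim S=N-\dim\Orb$. Let $r$ be an
even integer, sufficiently large with respect to $a$, $b$ and $n$, and let
$$
m^\sharp=rm-2a-2b.
$$
We will construct a cylinder $U^\sharp\subset S_\infty$ and apply
\eqref{eq:minimum-slice} to $(U^\sharp,m^\sharp)$.

\smallskip
{\it Step 1: the cylinder.}
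Choose a basis $u_1,\dots,u_d$ of $\fg^f$ with $u_i\in\fg_{-j_i}$, and write
the points of $S$ as $e+\sum y_iu_i$. The $u_i$ are the lowest weight vectors
of a decomposition of $\fg$ into irreducible $\fsl_2$-modules, so
$\sum(j_i+1)=N$. For an arc $A$ of $S$, let
$$
A^\sharp=t^{-2b}\Ad(t^{bh})A.
$$
In coordinates, this operation divides $y_i$ by $t^{b(j_i+2)}$.

The center of $U$ is the point $e$, so Corollary~\ref{cor:multiple} provides a
cylinder $U^{(r)}\subset S_\infty$. Every $y_i$ has order at least $r$ on
$U^{(r)}$. Hence $U^\sharp=\{A^\sharp\mid A\in U^{(r)}\}$ is an irreducible
closed cylinder in $S_\infty$, and
\begin{equation}\label{eq:codim}
\codim U^\sharp=\codim U^{(r)}-b\sum(j_i+2)\le r\codim U-b(N+d).
\end{equation}

In a basis of $\fg$ consisting of eigenvectors of $\ad h$, each minor of
$\ad A^\sharp$ is a fixed power of $t$ times the corresponding minor of
$\ad A$. The minors of $\ad A$ are regular functions on $S$. It follows that
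$\varphi_{m^\sharp}(A^\sharp)$ depends only on the orders of the regular
functions of $S$ along $A$. These orders are the same for the generic arc of
$U^{(r)}$ and for the arc $\alpha(t^r)$. Therefore
\begin{equation}\label{eq:special-arc}
\varphi_{m^\sharp}(U^\sharp)=\varphi_{m^\sharp}(A^\sharp),
\qquad\text{where from now on } A=\alpha(t^r).
\end{equation}

\smallskip
{\it Step 2: an isotropic lattice.}
By the normal form of alternating forms over a discrete valuation ring, $\fg_R$
has a basis $p_1,\dots,p_N$ in which $\Omega_\alpha$ is block diagonal, with
blocks of the form
$\left(\begin{smallmatrix}0&t^{\nu}\\-t^{\nu}&0\end{smallmatrix}\right)$
or $(0)$. Let $e_i$ be the exponent of the block containing $p_i$, with
$e_i=\infty$ for a zero block. Then
$s_m(\alpha)=\bigoplus t^{(m-e_i)_+}Rp_i$.

Let $Q$ be the span of those $p_i$ for which $e_i\ge m$. It is orthogonal to
the other $p_i$, it satisfies $\Omega_\alpha(Q,Q)\subset t^mR$, and its
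reduction modulo $t$ is $\bar s_m(\alpha)$. We can thus choose a basis
$\{q_k\}$ of $Q$ such that $q_k(0)\in\fg_{\ge j(k)}\otimes K$, where $j(k)=j$
for exactly $\sigma_j$ indices $k$.

Let $M\subset\fg_R$ be the submodule generated by the elements
$$
t^{r(m-e_i)/2}\,p_i(t^r)\quad(e_i<m)
\qquad\text{and}\qquad
t^{(a-bj(k))_+}\,q_k(t^r).
$$
By construction we have
\begin{equation}\label{eq:M}
\Omega_A(M,M)\subset t^{rm}R\quad\text{and}\quad
\len(\fg_R/M)=\tfrac r2\,\varphi_m(\alpha)+\Sigma.
\end{equation}

Consider the lattice
$$
\Lambda=t^a\Ad(t^{-bh})\fg_R=\bigoplus_j t^{a-bj}(\fg_j\otimes R)
\subset\fg\otimes K((t)).
$$
We claim that $M\subset\Lambda$. As $r$ is large, $\Lambda$ contains
$t^{r/2}\fg_R$, and hence the generators of the first kind. For those of the
second kind, note that $q_k(t^r)\equiv q_k(0)$ modulo $t^r$, and that
$(a-bj(k))_+\ge a-bj$ for every $j\ge j(k)$. This proves the claim. Since
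$\sum_j(a-bj)\dim\fg_j=aN$, we deduce from \eqref{eq:M} that
$$
\len(\Lambda/M)=\tfrac r2\,\varphi_m(\alpha)+\Sigma-aN.
$$

\smallskip
{\it Step 3: comparison with the minimum.}
The map $\theta=t^{-a}\Ad(t^{bh})$ is an isomorphism from $\Lambda$ to $\fg_R$,
and
$$
\Omega_{A^\sharp}(\theta B,\theta B')=t^{-2a-2b}\,\Omega_A(B,B').
$$
Hence $\Omega_{A^\sharp}(\theta M,\theta M)\subset t^{m^\sharp}R$. By
Lemma~\ref{lem:isotropic} and \eqref{eq:special-arc},
$$
\varphi_{m^\sharp}(U^\sharp)\le r\varphi_m(\alpha)+2\Sigma-2aN.
$$
We add this to \eqref{eq:codim}. Using \eqref{eq:minimum-slice} on the left and
Lemma~\ref{lem:slice}(ii) on the right, we obtain
$$
c\,(rm-2a-2b)\le rcm-b(N+d)-2aN+2\Sigma.
$$
This is the same as $2(a+b)(N-c)\le b(N-d)+2\Sigma$, which is the assertion.
\end{proof}

\section{The lower bound for the threshold}

We now make Theorem~\ref{thm:inequality} explicit in terms of the Jordan type
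of $e$. Let $n_\ell$ be the number of Jordan blocks of $e$ of size $\ell$. Let
$z$ be the dimension of the centralizer of $e$ in $\gl_n$, so that
$\dim\Orb=n^2-z$, and put $z_j=\dim\fg^e_j$ for $j\ge1$.

By the Clebsch--Gordan rule, an ordered pair of blocks of sizes $\ell$ and
$\ell'$ contributes to the centralizer one dimension in each of the degrees
$|\ell-\ell'|,\,|\ell-\ell'|+2,\dots,\ell+\ell'-2$. Thus
\begin{equation}\label{eq:z}
\begin{gathered}
z=\sum_\ell\ell\,n_\ell^2+2\sum_{\ell<\ell'}\ell\,n_\ell n_{\ell'},\\
z_1=2\sum_\ell n_\ell n_{\ell+1},\qquad
z_2=\sum_{\ell\ge2}n_\ell^2+2\sum_\ell n_\ell n_{\ell+2}.
\end{gathered}
\end{equation}

\begin{cor}\label{cor:three}
If there is an extremal pair whose center is the closure of the orbit of $e$,
then
\begin{align}
22(\gamma_n-1)&\le 3n^2-(3z-5z_1-4z_2),\label{eq:83}\\
6(\gamma_n-1)&\le n^2-(z-z_1),\label{eq:21}\\
8(\gamma_n-1)&\le n^2-(z-2z_1-2z_2).\label{eq:31}
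\end{align}
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:slice} and~\ref{lem:linear}, we have $\sigma_j=0$ for
$j\le0$, $\sigma_1\le z_1/2$ and $\sigma_2\le z_2$. Apply
Theorem~\ref{thm:inequality} with $(a,b)=(8,3)$, $(2,1)$ and $(3,1)$.
\end{proof}

\begin{lem}\label{lem:quadratic}
For every nilpotent matrix we have $3z-5z_1-4z_2\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:z}, the left side is a quadratic form in the $n_\ell$. The
coefficient of $n_1^2$ is $3$, and that of $n_\ell^2$ is $3\ell-4$ for
$\ell\ge2$. The coefficients of $n_\ell n_{\ell+1}$ and $n_\ell n_{\ell+2}$ are
$6\ell-10$ and $6\ell-8$, and all the other coefficients are positive. So only
$n_1n_2$ and $n_1n_3$ have negative coefficients. Since $n_\ell\ge0$, the form
is at least
$$
3n_1^2+2n_2^2+5n_3^2-4n_1n_2-2n_1n_3=2(n_1-n_2)^2+(n_1-n_3)^2+4n_3^2.
$$
This is nonnegative.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\gamma_n\le\max\{n,\,1+3n^2/22\}$ for every $n\ge2$, and $\gamma_n=n$
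for $n\le7$.
\end{prop}

\begin{proof}
Let $w(1)=1$, and let $w(n)=\max\{1,\frac1n+\frac{3n}{22}\}$ for $n\ge2$. Then
$w(n)=1$ for $n\le6$, and $w$ is nondecreasing. We show by induction that
$\gamma_n\le nw(n)$; this is clear for $n=1$. For $n\ge2$, choose an extremal
pair. If its center is not contained in the nilpotent cone, then
Lemma~\ref{lem:split} gives
$$
\gamma_n\le n'w(n')+n''w(n'')\le nw(n).
$$
Otherwise $\gamma_n\le1+3n^2/22$ by \eqref{eq:83} and
Lemma~\ref{lem:quadratic}. This proves the first assertion, and the second one
for $n\le6$.

Let $n=7$. If the center is not contained in the nilpotent cone, then
$\gamma_7\le7$ by Lemma~\ref{lem:split}. So we may assume that
Corollary~\ref{cor:three} applies. For the four Jordan types $(7)$, $(6,1)$,
$(5,2)$ and $(4,3)$, the number $z-2z_1-2z_2$ is equal to $5$, $7$, $7$ and
$5$, respectively, and \eqref{eq:31} gives $\gamma_7\le7$. For the other eleven
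types the values of $z-z_1$ are as follows.
$$
\begin{array}{c|cccccc}
\text{type}&(5,1^2)&(4,2,1)&(3^2,1)&(3,2^2)&(4,1^3)&(3,2,1^2)\\ \hline
z-z_1&13&13&17&15&19&15
\end{array}
$$
$$
\begin{array}{c|ccccc}
\text{type}&(2^3,1)&(3,1^4)&(2^2,1^3)&(2,1^5)&(1^7)\\ \hline
z-z_1&19&27&17&27&49
\end{array}
$$
All of them are at least $13$, so \eqref{eq:21} gives $\gamma_7\le7$.
\end{proof}

\section{Large families of commuting jets}

In this last section we bound $\gamma_n$ from below and complete the proofs of
the results stated in the introduction. The construction works over any
discrete valuation ring $D$, with uniformizer $t$. We will use it for
$D=\C[[t]]$ and for $D=\Z_p$.

Let $k=\lfloor n/2\rfloor$ and $k'=n-k$, so that $kk'=\lfloor n^2/4\rfloor$,
and fix an integer $\rho\ge1$. Let $P\subset(D/t^\rho)^n$ be a free direct
summand of rank $k$, and let $L_P\subset D^n$ be its inverse image. We define
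$$
\Lambda_P=t^\rho\End_D(L_P).
$$
In a basis of $D^n$ whose first $k$ vectors lift a basis of $P$, this is the
set of block matrices of the form
$$
\begin{pmatrix}t^\rho X_{11}&X_{12}\\ t^{2\rho}X_{21}&t^\rho X_{22}\end{pmatrix},
$$
where the $X_{ij}$ have entries in $D$. Thus $\Lambda_P$ has colength
$\rho n^2$ in $\gl_n(D)$, and it contains $t^{2\rho}\gl_n(D)$.

\begin{lem}\label{lem:family}
Let $A\in\Lambda_P$.
\begin{enumerate}
\item[(i)] If $A$ has rank $k$ modulo $t$, then $P$ is the image of $A$ modulo
$t^\rho$.
\item[(ii)] The centralizer of $A$ in $\gl_n(D/t^{3\rho})$ has length at least
$\rho n^2+2\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) is clear from the block form. For (ii), observe that $\ad A$ maps
$D\cdot1+\Lambda_P$ into the traceless part of $t^\rho\Lambda_P$. The image of
the first module in $\gl_n(D/t^{3\rho})$ has length $2\rho n^2+\rho$, and that
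of the second has length $\rho n^2-\rho$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $n\ge2$ and $m\ge3$. The jets $(A,B)\in(C_n)_{m-1}$ such that $A(0)$ has a
single eigenvalue form a closed subset of dimension at least
$$
m(n^2+n)+\Big\lfloor\frac m3\Big\rfloor
\Big(\Big\lfloor\frac{n^2}4\Big\rfloor-3n+3\Big).
$$
\end{prop}

\begin{proof}
Let $D=\C[[t]]$ and $\rho=\lfloor m/3\rfloor$. Consider, modulo $t^m$, the
matrices $A=u\cdot1+A'$, where $u$ is a polynomial of degree less than $\rho$,
and $A'$ lies in $\Lambda_P$ for some $P$ and has rank $k$ modulo $t$. For each
of them $A(0)$ has a single eigenvalue. The trace of $A$ determines $u$, and
then $A'$ determines $P$ by Lemma~\ref{lem:family}(i). The summands $P$ are the
$(\rho-1)$-jets of a Grassmannian, so they form a variety of dimension
$\rho kk'$. Hence the matrices $A$ form a constructible set of dimension
$$
\rho+\rho kk'+(m-\rho)n^2.
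$$

Over $\C((t))$, the centralizer of any $n\times n$ matrix has dimension at
least $n$, so at least $n$ elementary divisors of $\ad A$ vanish. Consequently,
the dimension of the centralizer modulo $t^i$ increases by at least $n$ when
$i$ increases by one. By Lemma~\ref{lem:family}(ii), the centralizer modulo
$t^m$ has dimension at least $\rho n^2+2\rho+(m-3\rho)n$. The sum of the two
dimensions is $m(n^2+n)+\rho(kk'-3n+3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro:main}]
The upper bound for $\gamma_n=n^2-\lct(C_n)$ is Proposition~\ref{prop:upper}.
We already noted that $\gamma_n\ge n$. Proposition~\ref{prop:lower} with $m=3$
gives $\gamma_n\ge1+\frac13\lfloor n^2/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro:small}]
The jets such that $A(0)$ has distinct eigenvalues form a nonempty open subset
of $(C_n)_{m-1}$ of dimension $m(n^2+n)$. The first assertion therefore follows
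from Proposition~\ref{prop:upper} and \eqref{eq:gamma}.

The number $\lfloor n^2/4\rfloor-3n+3$ is zero for $n=11$ and positive for
$n\ge12$. By Proposition~\ref{prop:lower}, for $n\ge11$ and $m\ge3$ the
complement of the above open subset has dimension at least $m(n^2+n)$, and
strictly larger dimension if $n\ge12$. This proves the other two assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro:classes}]
Let $b_m$ be the number of commuting pairs of $n\times n$ matrices over
$\Z/p^m$. In any subring of the matrix ring, the elements congruent to $1$
modulo $p$ are invertible, and they form a proportion at least $p^{-n^2}$ of
the subring. We apply this to the centralizers and to the whole ring.
Burnside's lemma then gives
$$
p^{-n^2}\le\frac{a_m}{p^{-mn^2}\,b_m}\le p^{n^2}.
$$

For $0<s<\lct(C_n)$, the function $\|[A,B]\|_p^{-s}$ is integrable on
$\gl_n(\Z_p)^2$. This follows from the change of variables formula on a log
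resolution defined over $\Q$ (see \cite{VZ}). Hence the set where
$\|[A,B]\|_p\le p^{-m}$ has measure $O(p^{-ms})$, that is,
$b_m=O(p^{m(2n^2-s)})$. So the upper limit in the statement is at most
$\gamma_n$, and we apply Theorem~\ref{thm:intro:main}.

For the other inequality, let $D=\Z_p$ and $m=3\rho$. There are at least
$p^{\rho kk'}$ summands $P$. For each of them, the image of $\Lambda_P$ modulo
$p^m$ contains at least $p^{2\rho n^2-n^2}$ matrices of rank $k$ modulo $p$. By
Lemma~\ref{lem:family}, we get $b_m\ge p^{\rho kk'+mn^2-n^2}$, and therefore
$a_{3\rho}\ge p^{\rho kk'-2n^2}$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $n$ be even. Up to scalars, the family constructed above is centered along
the orbit whose Jordan blocks all have size two. For this orbit $z=n^2/2$ and
$z_1=0$, so \eqref{eq:21} reads $\gamma_n\le1+n^2/12$. Thus, if some extremal
pair has this center, then $\gamma_n=1+n^2/12$ exactly. The gap in
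Theorem~\ref{thm:intro:main} comes from the other orbits, which we have not
been able to exclude as centers. We also do not know whether $\gamma_n=n$ for
$8\le n\le11$.
\end{rmk}

\end{document}
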